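\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\rc}{rc}

\title{Refinement Complexity of Collapsible Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A simplicial complex is \textbf{collapsible} if repeated removal of free faces reduces it to a vertex. Adiprasito and Benedetti showed that a collapsible $d$-complex with $n$ facets embeds linearly in $\R^{2d}$ after fewer than $n$ barycentric subdivisions. We prove that this number is optimal up to a constant factor for every $d\geq 2$. More strongly, we construct collapsible $d$-complexes with at most $n$ facets and at most $n^{1/d}$ vertices such that every subdivision that embeds linearly in $\R^{2d}$ has exponentially many simplices in $n$. The exponential lower bound of Freedman and Krushkal for general complexes rests on linking with a $d$-cycle, and a collapsible $d$-complex has none. We use two mapping telescopes that meet in a single point instead.
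\end{abstract}

\section{Introduction}
\label{sec:intro}

Our subject is the sequence
\begin{equation}
\label{eq:sequence}
K,\quad \Sd K,\quad \Sd^2K,\quad \Sd^3K,\quad\dots
\end{equation}
of barycentric subdivisions of a finite $d$-dimensional simplicial complex $K$. We ask how far along it one must go to find a complex that embeds linearly in $\R^{2d}$. The terminology is fixed in Section~\ref{sec:preexist}.

In $\R^{2d+1}$ the first term will do, by general position. In $\R^{2d}$ there may be no such term at all. When $K$ is collapsible, however, a theorem of Adiprasito and Benedetti \cite{AB} says that one of the first $n$ terms embeds, where $n$ is the number of facets. They point out that the ambient dimension cannot be lowered. Their theorem leaves open whether the number of subdivisions can be, although they do not pose this as a formal problem. Our purpose is to determine that number up to a constant factor.

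The reason that many subdivisions are needed is an identity between chains, displayed as (\ref{eq:staircase}) in the proof of Proposition~\ref{prop:lower}. A reader who wants the idea before the details can begin there.

\begin{definition}
Let $K$ be a $d$-complex. We write $\bs(K)$ for the least $k\geq0$ such that $\Sd^kK$ embeds linearly in $\R^{2d}$. The \textbf{refinement complexity} $\rc(K)$ is the least number of simplices in a subdivision of $K$, barycentric or not, that embeds linearly in $\R^{2d}$. Either number is $\infty$ if there is no such subdivision.
\end{definition}
\noindent The second notion is taken from Freedman and Krushkal \cite{FK}. We can now state the main result.

\begin{theorem}
\label{thm:main}
Let $d\geq2$. There are constants $c,C>0$, depending only on $d$, such that the following holds.
\begin{enumerate}
\item For every sufficiently large $n$ there is a collapsible $d$-complex $K$ with at most $n$ facets and at most $n^{1/d}$ vertices such that
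\[\bs(K)\geq cn\qquad\text{and}\qquad\rc(K)\geq2^{cn}.\]
\item Every collapsible $d$-complex $K$ with at most $n$ facets satisfies
\[\bs(K)\leq(d-1)n\qquad\text{and}\qquad\rc(K)\leq2^{Cn}.\]
\end{enumerate}
\end{theorem}
\noindent The first statement is the new one. We know of no earlier lower bound on $\bs$ for collapsible complexes that grows with $n$. The second statement is due to Adiprasito and Benedetti, who state the better bound $\bs(K)<n$. We include a short proof of the form above so that the order of growth is established entirely within this paper.

Collapsible complexes lie between cones and contractible complexes. A $d$-dimensional cone embeds linearly in $\R^{2d}$ as soon as its vertices are in general position, because any two facets together have at most $2d+1$ vertices. At the other end, it is a well-known conjecture that every contractible $2$-complex has a subdivision that embeds linearly in $\R^4$; see \cite{AB}. Theorem~\ref{thm:main} shows that the required size is exponential already for the contractible complexes that collapse.

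Section~\ref{sec:preexist} reviews earlier work and Section~\ref{sec:strategy} outlines the method. Sections~\ref{sec:crossings} and~\ref{sec:telescopes} prove a lower bound for complexes that contain a certain configuration of telescopes. In Section~\ref{sec:existence} we construct the telescopes, and in Section~\ref{sec:collapses} we place the configuration inside a collapsible complex. Section~\ref{sec:upper} contains the upper bound and ends with the proof of Theorem~\ref{thm:main}. Section~\ref{sec:relations} draws two consequences.

\section{Pre-existing bounds}
\label{sec:preexist}

From now on, $d\geq2$ is fixed. All constants, including those implicit in $O$ and $\Theta$, may depend on $d$.

\subsection{Simplicial complexes}

Complexes are finite and simplices are non-empty. A \textbf{facet} is a maximal simplex. If $K$ has vertex set $U$, then we regard its polyhedron $|K|$ as a subset of $\R^U$ by means of barycentric coordinates. For a finite set $A$, the symbol $\partial A$ denotes the complex of non-empty proper subsets of $A$.

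A map $|K|\to\R^{2d}$ is \textbf{linear} if it is affine on each simplex, and a \textbf{linear embedding} if it is also injective. It is in \textbf{general position} if the images of any $2d+1$ or fewer vertices are affinely independent. Subdivisions are rectilinear and simplicial. A map is \textbf{PL} if it is linear on some subdivision.

A \textbf{derived subdivision} is formed like the barycentric subdivision, but with an arbitrary relative interior point of each simplex in place of the barycenter. A $k$-fold derived subdivision of $K$ is isomorphic to $\Sd^kK$, so one of them embeds linearly if and only if the other does. If $K$ is a $d$-complex with at most $n$ facets, then $\Sd^kK$ has at most $n((d+1)!)^k$ facets. Therefore
\begin{equation}
\label{eq:compare}
\rc(K)\leq2^{d+1}\,n\,((d+1)!)^{\bs(K)}.
\end{equation}

A simplex is \textbf{free} if it is a proper face of exactly one simplex. An \textbf{elementary collapse} removes a free simplex together with the simplex that contains it. A complex is \textbf{collapsible} if elementary collapses reduce it to a vertex. Cones are collapsible.

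\subsection{Van Kampen's parity theorem}

Apart from the elementary theory of the degree, the only topological input that we need is the following classical result \cite{vK}; see also \cite{FKT}.

\begin{theorem}[E. R. van Kampen]
\label{thm:vk}
Let $Y$ be the $d$-skeleton of the simplex with $2d+3$ vertices. Let $Y'$ be a subdivision of $Y$ and let $f:|Y'|\to\R^{2d}$ be a linear map in general position. Consider the unordered pairs $\{\sigma,\tau\}$ of $d$-simplices of $Y'$ that lie in disjoint simplices of $Y$. The number of such pairs with $f(\sigma)\cap f(\tau)\neq\emptyset$ is odd.
\end{theorem}

\subsection{Freedman and Krushkal's lower bound}

Brehm and Sarkaria \cite{BS} showed that $\bs$ is unbounded on the $d$-complexes that admit a PL embedding in $\R^{2d}$. Freedman and Krushkal \cite{FK} proved that the refinement complexity of such complexes can be exponential in the number of simplices. Van Kampen's theorem forces a $(d-1)$-sphere in their complex to link a $d$-sphere, and a mapping telescope doubles the linking number many times over. The use of a telescope to amplify a forced odd number is their idea, and we borrow it.

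Their complexes have non-zero $d$-cycles, so they are not contained in any contractible $d$-complex. Taking a cone does not help, as it raises the dimension to $d+1$ and the cone embeds linearly in $\R^{2d+2}$.

\subsection{Adiprasito and Benedetti's upper bound}

Main Theorem~2 of \cite{AB} states that $\Sd^{n-1}K$ embeds linearly in $\R^{2d}$ whenever $K$ is a collapsible $d$-complex with $n$ facets. The method is to undo the collapse and to place each new $d$-simplex very close to the part of its boundary that is already present. The abstract of an earlier version of that paper, dated May 2018, also announces collapsible $d$-complexes that do not embed in $\R^{2d}$ without subdivision.

\section{Strategy to establish the lower bound}
\label{sec:strategy}

In $\R^{2d}$, a linking number pairs a $(d-1)$-cycle with a $d$-cycle. We have no $d$-cycles at our disposal. What we can force is that two $d$-discs $a_0$ and $b_0$ meet in one point with odd intersection number. This happens at the apex of the cone over a suitable $(d-1)$-complex, by Lemma~\ref{lem:odd}.

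Attach a telescope to the boundary $\alpha_0$ of $a_0$. This provides $d$-chains $a_1,\dots,a_N$ of bounded size with $\partial a_i=\alpha_i-2\alpha_{i-1}$. The chain $\sum_i2^{N-i}a_i$ has the small boundary $\alpha_N$, and its intersection number with $b_0$ is an odd multiple of $2^N$. By itself this proves nothing, because the chain has coefficients as large as $2^N$.

The remedy is to attach a second telescope $b_1,\dots,b_N$ to the boundary of $b_0$ and to work in the product of the complex with itself. The chain
\[\sum_{i+j\leq N}2^{N-i-j}\,a_i\times b_j\]
again meets the diagonal an odd multiple of $2^N$ times, but now every coefficient of its boundary is $0$ or $\pm1$. The intersection number can be read off from the boundary, and each product of two simplices on which the embedding is affine contributes at most $1$. So there must be at least $2^N$ such products.

\section{Behavior of crossings at a cone point}
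\label{sec:crossings}

Let $Z$ be a $d$-complex and let $f:|Z|\to\R^{2d}$ be a linear map in general position. The products $\sigma\times\tau$ of simplices are the cells of $Z\times Z$. Those with $\sigma$ and $\tau$ disjoint form a subcomplex $\widetilde Z$, the \textbf{deleted product}. We say that a $2d$-cell $\sigma\times\tau$ of $\widetilde Z$ is a \textbf{crossing} if $f(\sigma)\cap f(\tau)\neq\emptyset$. The following standard observation lets us count crossings on the boundary of a chain.

\begin{lemma}
\label{lem:cochain}
There is an integral $(2d-1)$-cochain $J$ on $\widetilde Z$ with the following properties.
\begin{enumerate}
\item Its value on each oriented cell is $0$ or $\pm1$.
\item If $Q$ is an oriented $2d$-cell of $\widetilde Z$, then $J(\partial Q)=\pm1$ when $Q$ is a crossing and $J(\partial Q)=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta(x,y)=f(x)-f(y)$. A cell $P=\sigma\times\tau$ of $\widetilde Z$ of dimension at most $2d-1$ involves at most $2d+1$ vertices of $Z$. By general position, $\delta$ is injective on $P$ and the affine hull of $\delta(P)$ misses the origin. Hence $\Gamma=\delta/\lVert\delta\rVert$ is a map from the $(2d-1)$-skeleton of $\widetilde Z$ to $S^{2d-1}$ that embeds each cell.

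If $\dim P\leq2d-2$, then $\delta(P)$ spans a proper linear subspace of $\R^{2d}$. Choose $e\in S^{2d-1}$ outside these finitely many subspaces. For an oriented $(2d-1)$-cell $P$, let $J(P)=0$ if $e\notin\Gamma(P)$. Otherwise, let $J(P)=\pm1$ according as $\Gamma|_P$ preserves or reverses orientation.

By construction, $J(\partial Q)$ is the degree of $\Gamma:\partial Q\to S^{2d-1}$. If $Q$ is not a crossing, then $\Gamma$ extends over $Q$ and the degree is $0$. If $Q$ is a crossing, then the affine map $\delta|_Q$ has a zero, but no zero on $\partial Q$. It is therefore injective, with the origin in the interior of its image, and the degree is $\pm1$.
\end{proof}
\noindent We will apply the lemma to complexes that contain a subdivision of the following cone.

\begin{notation}
\label{not:cone}
Let $V$ be a set with $2d+2$ elements, let $L$ be the $(d-1)$-skeleton of the simplex on $V$ and let $o*L$ be the cone with apex $o$. A \textbf{half} is a subset $A\subset V$ with $d+1$ elements. Each half gives a $(d-1)$-sphere $\partial A\subset L$ and a $d$-disc $D_A=o*\partial A$.
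\end{notation}
\noindent If $A$ and $B$ are complementary halves, then $D_A$ and $D_B$ meet only in $o$.

We regard a chain of a complex as a chain of any subdivision, by replacing each oriented simplex with the sum of the coherently oriented simplices of the same dimension in it. This commutes with the boundary operator. We also write $D_A$ for a fundamental chain of the disc. For complementary halves, the chain $D_A\times D_B$ does not lie in the deleted product, but its boundary does.

\begin{lemma}
\label{lem:odd}
Let $K$ be a $d$-complex that contains $o*L$, and let $K'$ be a subdivision of $K$ that embeds linearly in $\R^{2d}$. Then there are an integral $(2d-1)$-cochain $J$ on the deleted product of $K'$ and complementary halves $A$ and $B$ such that
\begin{enumerate}
\item the value of $J$ on each oriented cell is $0$ or $\pm1$,
\item $J(\partial Q)=0$ for each $2d$-cell $Q$ of the deleted product of $K'$, and
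\item $J(\partial(D_A\times D_B))$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a linear embedding of $K'$. After a small perturbation, $f$ is in general position and disjoint simplices still have disjoint images.

For each half $A$, attach to $K'$ a cone $E_A$, with a new apex, over the subdivided sphere $\partial A$. Call the result $Z$. Extend $f$ to a linear map on $Z$ in general position and let $J$ be given by Lemma~\ref{lem:cochain}. Its restriction to the deleted product of $K'$ has the first two properties.

Let $Y$ be the $d$-skeleton of the simplex on $V\cup\{o\}$. It consists of $o*L$ and one $d$-simplex for each half. So the subdivided $o*L$ and the cones $E_A$ form a copy of a subdivision of $Y$. A pair of disjoint $d$-simplices of $Y$ consists either of two complementary halves, or of a half $A$ and a $d$-simplex of $D_{V\setminus A}$. Theorem~\ref{thm:vk} and Lemma~\ref{lem:cochain} therefore give
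\begin{equation}
\label{eq:parity}
\sum_{\{A,B\}}J\bigl(\partial(E_A\times E_B+E_A\times D_B+D_A\times E_B)\bigr)\equiv1\pmod2.
\end{equation}
Here, the sum runs over the unordered pairs of complementary halves, each written in one arbitrarily chosen order.

Modulo $2$, the chains $D_A+E_A$ and $D_B+E_B$ are cycles, and so is their product. Hence the term of (\ref{eq:parity}) indexed by $\{A,B\}$ is congruent to $J(\partial(D_A\times D_B))$. At least one of these numbers is odd.
\end{proof}
\noindent Lemma~\ref{lem:odd} is a chain-level form of the fact that $L$ is intrinsically linked in $S^{2d-1}$. That fact is due to Conway and Gordon \cite{CG} and Sachs \cite{Sa} for $d=2$; see \cite{LS,Ta} for higher dimensions.

\section{On pairs of telescopes}
\label{sec:telescopes}

We isolate the properties of a mapping telescope that will be used.

\begin{definition}
\label{def:telescope}
A \textbf{telescope of length $N$} is a $d$-complex $T$ together with a set $A$ of $d+1$ vertices, called the \textbf{base}, integral $(d-1)$-chains $\alpha_0,\dots,\alpha_N$ and integral $d$-chains $a_1,\dots,a_N$, subject to the following conditions.
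\begin{enumerate}
\item The simplices of $T$ with all their vertices in $A$ form the complex $\partial A$, and $\alpha_0$ is a fundamental cycle of this sphere.
\item We have $\partial a_i=\alpha_i-2\alpha_{i-1}$ for $1\leq i\leq N$.
\item All coefficients of the chains $\alpha_i$ and $a_i$ are $0$ or $\pm1$, and no simplex occurs in two of these chains.
\item For each non-empty set $\mathcal S$ of $d$-simplices of $T$, some $(d-1)$-simplex outside $\partial A$ is a face of exactly one member of $\mathcal S$.
\end{enumerate}
\end{definition}
\noindent The fourth condition plays no role until Section~\ref{sec:collapses}.

Given a telescope $T$, take one copy $T_A$ for each half $A$ and identify its base with $A$ by any bijection. All other vertices of the copies are kept distinct from each other and from those of $o*L$. Write
\[X(T)=(o*L)\cup\bigcup_AT_A.\]

\begin{proposition}
\label{prop:lower}
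Let $T$ be a telescope of length $N\geq1$. If a $d$-complex $K$ contains $X(T)$, then $\rc(K)\geq2^{N/2}$.
\end{proposition}
\begin{proof}
Let $K'$ be a subdivision of $K$ with $M$ simplices that embeds linearly in $\R^{2d}$. Take $J$, $A$ and $B$ from Lemma~\ref{lem:odd}. Denote the chains of $T_A$ by $\alpha_i$ and $a_i$, and those of $T_B$ by $\beta_j$ and $b_j$. Let $a_0=\pm D_A$ and $b_0=\pm D_B$, with the signs chosen so that $\partial a_0=\alpha_0$ and $\partial b_0=\beta_0$. With the convention $\alpha_{-1}=\beta_{-1}=0$, we have
\[\partial(a_i\times b_j)=(\alpha_i-2\alpha_{i-1})\times b_j+(-1)^d\,a_i\times(\beta_j-2\beta_{j-1})\]
for $0\leq i,j\leq N$. We regard these as chains of $K'\times K'$.

Multiply by $2^{N-i-j}$ and sum over $i+j\leq N$. If $i+j<N$, then $\alpha_i\times b_j$ receives the coefficient $2^{N-i-j}$ from the index $(i,j)$ and the coefficient $-2\cdot2^{N-i-1-j}$ from the index $(i+1,j)$. These cancel. If $i+j=N$, then only the first contribution is present, and it equals $1$. The terms $a_i\times\beta_j$ behave in the same way. Thus
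\begin{equation}
\label{eq:staircase}
\sum_{i+j\leq N}2^{N-i-j}\,\partial(a_i\times b_j)=\sum_{i+j=N}\bigl(\alpha_i\times b_j+(-1)^d\,a_i\times\beta_j\bigr).
\end{equation}

We evaluate $J$ on both sides. The subcomplexes $D_A\cup T_A$ and $D_B\cup T_B$ meet only in $o$, and $o$ belongs to neither telescope. So for $(i,j)\neq(0,0)$ the chain $a_i\times b_j$ lies in the deleted product of $K'$, and $J(\partial(a_i\times b_j))=0$. The value of $J$ on the left hand side is therefore $2^NJ(\partial(a_0\times b_0))$, which is an odd multiple of $2^N$.

By the third condition of Definition~\ref{def:telescope}, each cell of $K'\times K'$ has coefficient $0$ or $\pm1$ on the right hand side. There are $M^2$ cells in all, and $J$ has absolute value at most $1$ on each cell that occurs. It follows that $2^N\leq M^2$.
\end{proof}

\section{Telescopes with few vertices}
\label{sec:existence}

The aim of this section is the following result.

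\begin{proposition}
\label{prop:existence}
For each $N\geq1$ there is a telescope of length $N$ with $O(N)$ simplices and $O(N^{1/d})$ vertices.
\end{proposition}
\noindent We first build one segment, then join $N$ segments end to end, and finally identify vertices.

\begin{lemma}
\label{lem:segment}
There is a $d$-complex $G$ with disjoint sets $I$ and $O$ of $d+1$ vertices each, such that the following holds.
\begin{enumerate}
\item The subcomplexes induced on $I$ and $O$ are $\partial I$ and $\partial O$.
\item There is a $d$-chain $a$ with coefficients $\pm1$ such that $\partial a=[\partial O]-2[\partial I]$, for suitable fundamental cycles $[\partial O]$ and $[\partial I]$.
\item For each non-empty set $\mathcal S$ of $d$-simplices of $G$, some $(d-1)$-simplex outside $\partial I$ is a face of exactly one member of $\mathcal S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an oriented triangulated $d$-sphere with three $d$-simplices $I_1$, $I_2$ and $O$ whose vertex sets are at pairwise distance at least $3$ in the $1$-skeleton. Any sufficiently fine triangulation will do. Remove these three simplices but keep their proper faces. The sum $a$ of the remaining oriented $d$-simplices satisfies $\partial a=[\partial O]-[\partial I_1]-[\partial I_2]$ for suitable fundamental cycles.

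Choose a bijection $I_1\to I_2$ that takes $[\partial I_1]$ to $[\partial I_2]$. One exists because a transposition reverses the orientation. Identify vertices along it, and call the resulting complex $G$ and the common image $I$. By the distance assumption, no simplex degenerates and the only simplices that are identified are corresponding simplices of $\partial I_1$ and $\partial I_2$. This proves the first two statements.

Suppose that the third fails for $\mathcal S$, and view $\mathcal S$ as a chain modulo $2$ in the sphere. Each $(d-1)$-simplex outside $\partial I_1\cup\partial I_2$ lies in zero or two members of $\mathcal S$. So the boundary of $\mathcal S$ is a cycle in $\partial I_1\cup\partial I_2$, which means that it is the sum of some of these two spheres. Adding the corresponding simplices $I_k$ to $\mathcal S$ gives a non-zero $d$-cycle modulo $2$ of the $d$-sphere that omits $O$. This is impossible.
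\end{proof}

Let $W$ be the set of vertices of $G$ outside $I$, and write $s=|W|$. Fix a bijection $h:I\to O$ that takes $[\partial I]$ to $[\partial O]$. For $1\leq i\leq N$, let $G_i$ be the copy of $G$ in which $w\in W$ is renamed $(i,w)$ and $u\in I$ is renamed $(i-1,h(u))$. Put
\[T_N=G_1\cup\dots\cup G_N.\]
We call $i$ the \textbf{level} of the vertex $(i,w)$. Consecutive copies $G_i$ and $G_{i+1}$ meet in the sphere $S_i=\partial(\{i\}\times O)$, and copies that are not consecutive are disjoint. We define $S_0$ and $S_N$ by the same formula.

\begin{lemma}
\label{lem:long}
The complex $T_N$ is a telescope of length $N$ with base $\{0\}\times O$.
\end{lemma}
\begin{proof}
Let $a_i$ be the copy of $a$ in $G_i$ and let $\alpha_i$ be the copy of $[\partial O]$ on $S_i$. The first three conditions of Definition~\ref{def:telescope} follow from the first two statements of Lemma~\ref{lem:segment}.

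For the fourth, let $i$ be the largest index such that $\mathcal S$ has a member in $G_i$. By Lemma~\ref{lem:segment}, some $(d-1)$-simplex $\gamma$ of $G_i$ outside $S_{i-1}$ is a face of exactly one member of $\mathcal S$ in $G_i$. The only other copy that can contain $\gamma$ is $G_{i+1}$, where $\mathcal S$ has no members. Moreover, $\gamma$ is not in $S_0$.
\end{proof}
\noindent This already suffices for the bounds in terms of the number of facets.

To reduce the number of vertices, we identify them in a way that keeps the $(d-1)$-simplices distinct. Newman \cite{Ne} used this device, with a random identification, to construct small complexes with prescribed torsion. Since $T_N$ is periodic, we can instead use the powers of a generator of a finite field, in the manner of Criado and Santos \cite{CS}.

\begin{lemma}
\label{lem:field}
Let $q>4^{s+1}$ be a prime and let $g$ generate the multiplicative group of $\F_{q^d}$. There are elements $\theta_w\in\F_{q^d}$, for $w\in W$, such that any $d$ or fewer members of the family $(g^\epsilon\theta_w)$, indexed by $(\epsilon,w)\in\{0,1\}\times W$, are linearly independent over $\F_q$.
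\end{lemma}
\begin{proof}
Choose the elements one at a time. The next element $\theta$ must meet two requirements. First, neither $\theta$ nor $g\theta$ may lie in the span of $d-1$ or fewer earlier members. Each such span excludes at most $2q^{d-1}$ values.

Second, $(\lambda+\mu g)\theta$ may not lie in the span of $d-2$ or fewer earlier members, for any of the $q+1$ points $(\lambda:\mu)$ of the projective line over $\F_q$. We have $\lambda+\mu g\neq0$ because $d\geq2$ implies $g\notin\F_q$. So each such span excludes at most $(q+1)q^{d-2}\leq2q^{d-1}$ values.

There are at most $4^s$ sets of earlier members, including the empty set. Hence at most $4^{s+1}q^{d-1}<q^d$ values are excluded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
By Bertrand's postulate, there is a prime $q=O(N^{1/d})$ with $q>4^{s+1}$ and $q^d\geq N+2$. Take $g$ and $\theta_w$ from Lemma~\ref{lem:field} and let $\ell:\F_{q^d}\to\F_q$ be a non-zero $\F_q$-linear map. Label the vertices of $T_N$ by
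\[\varphi(i,w)=\bigl(w,\ i\bmod3,\ \ell(g^i\theta_w)\bigr).\]
There are at most $3sq$ labels. A simplex occupies one level or two consecutive levels, so $\varphi$ is injective on each simplex.

Suppose that $\gamma$ and $\gamma'$ are $(d-1)$-simplices with $\varphi(\gamma)=\varphi(\gamma')$, and let $i$ and $i'$ be their lowest levels. The residues that occur in $\varphi(\gamma)$ form the set $\{i\}$ or $\{i,i+1\}$ modulo $3$, and this set determines $i$ modulo $3$. So $i\equiv i'\pmod3$, and the vertex of $\gamma'$ with the same label as $(i+\epsilon,w)\in\gamma$ is $(i'+\epsilon,w)$. Comparing third coordinates gives
\[\ell\bigl((g^i-g^{i'})\,g^\epsilon\theta_w\bigr)=0\]
for $d$ different pairs $(\epsilon,w)$. The corresponding elements $g^\epsilon\theta_w$ form a basis of $\F_{q^d}$. As $\ell\neq0$, we get $g^i=g^{i'}$. Since $0\leq i,i'\leq N\leq q^d-2$, it follows that $i=i'$ and $\gamma=\gamma'$.

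Let $T$ be the complex of all sets $\varphi(\sigma)$, where $\sigma$ is a simplex of $T_N$. We have shown that $\varphi$ is a bijection on $(d-1)$-simplices. If $\varphi(\gamma)\subset\varphi(\sigma)$ for a $(d-1)$-simplex $\gamma$ and a $d$-simplex $\sigma$, then $\gamma$ has the same image as a $(d-1)$-face of $\sigma$, and so it equals that face. Hence $\varphi$ is also a bijection on $d$-simplices, and it preserves and reflects incidence between the two dimensions.

Give $T$ the base $A=\varphi(\{0\}\times O)$ and the images of the chains $\alpha_i$ and $a_i$. Then $\varphi(S_0)=\partial A$. The set $A$ is not a simplex of $T$, for otherwise $T_N$ would have a $d$-simplex with boundary $S_0$. Thus all four conditions of Definition~\ref{def:telescope} pass from $T_N$ to $T$. Finally, $T$ has no more simplices than $T_N$, which has $O(N)$.
\end{proof}

\section{On collapses}
\label{sec:collapses}

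The complex $X(T)$ need not be contractible, but it has the following weaker property.

\begin{definition}
A $d$-complex is \textbf{erasable} if, for each non-empty set $\mathcal S$ of $d$-simplices, some $(d-1)$-simplex is a face of exactly one member of $\mathcal S$.
\end{definition}
\noindent Apply the definition repeatedly to the set of all remaining $d$-simplices. This shows that an erasable $d$-complex collapses to a complex of lower dimension, by elementary collapses that each remove one $d$-simplex. In the theory of random complexes this property is called $d$-collapsibility \cite{ALLM}.

\begin{lemma}
\label{lem:erasable}
A collapsible $d$-complex is erasable. Conversely, an erasable $d$-complex with $m$ simplices is contained in a collapsible $d$-complex that has one more vertex and at most $2m+1$ simplices.
\end{lemma}
\begin{proof}
Given a collapse to a vertex and a set $\mathcal S$, consider the first member of $\mathcal S$ to be removed. The free face that is removed with it lies in no other member. This proves the first statement.

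Now let $X$ be erasable, and collapse it to a complex $R$ of dimension at most $d-1$. Let $K=X\cup(z*R)$, where $z$ is a new vertex. The simplices removed from $X$ are not in $R$, so none of them is a face of a simplex of $z*R$. The same elementary collapses therefore reduce $K$ to the cone $z*R$, which is collapsible.
\end{proof}

\begin{proposition}
\label{prop:examples}
There is a constant $\kappa$ such that for each $N\geq1$ there is a collapsible $d$-complex $K$ with at most $\kappa N$ simplices, at most $(\kappa N)^{1/d}$ vertices and $\rc(K)\geq2^{N/2}$.
\end{proposition}
\begin{proof}
Let $T$ be given by Proposition~\ref{prop:existence}. The number of halves depends only on $d$, so $X(T)$ has $O(N)$ simplices and $O(N^{1/d})$ vertices.

We check that $X(T)$ is erasable. Let $\mathcal S$ be a non-empty set of $d$-simplices. Suppose first that $\mathcal S$ has a member in some $T_A$. The fourth condition of Definition~\ref{def:telescope} gives a $(d-1)$-simplex $\gamma$ outside $\partial A$ that is a face of exactly one member of $\mathcal S$ in $T_A$. As $\gamma$ has a vertex outside $A$, it belongs neither to $o*L$ nor to another copy of $T$. So it lies in exactly one member of $\mathcal S$. If instead all members of $\mathcal S$ lie in $o*L$, then each has the form $o*\gamma$ and is the only member that contains $\gamma$.

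Lemma~\ref{lem:erasable} now gives a collapsible $d$-complex $K\supset X(T)$ of the required size, and Proposition~\ref{prop:lower} applies to it.
\end{proof}

\section{An embedding from a collapse}
\label{sec:upper}

In this section we prove the upper bound. The geometric idea is that of Adiprasito and Benedetti \cite{AB}. We write the embedding as an explicit formula and count the minima that occur in it.

\begin{lemma}
\label{lem:collar}
Let $K$ be a complex of dimension at most $d$, let $H$ be a subcomplex of dimension at most $d-1$ and let $f:|K|\to\R^{2d}$ be an injective PL map. There is a vector $p\in\R^{2d}$ such that $(x,t)\mapsto f(x)+tp$ is injective on $(|K|\times\{0\})\cup(|H|\times[0,1])$.
\end{lemma}
\begin{proof}
Subdivide so that $f$ is linear, and consider simplices $\sigma$ of $H$ and $\tau$ of $K$. If they meet, then the differences $f(y)-f(x)$ with $x\in\sigma$ and $y\in\tau$ lie in a linear subspace of dimension at most $2d-1$. If they are disjoint, then these differences are bounded away from zero. Choose $p$ outside the finitely many subspaces of the first kind and shorter than all differences of the second kind.

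Suppose that $f(x)+tp=f(y)+t'p$ with $t>t'$. Then $x\in|H|$ and $f(y)-f(x)=(t-t')p$, contrary to the choice of $p$. If $t=t'$, then $x=y$ as $f$ is injective.
\end{proof}
\noindent The next lemma is a standard device in PL topology; compare \cite{Ze}.

\begin{lemma}
\label{lem:min}
If $\xi,\eta:|K|\to\R$ are affine on each simplex, then $\min(\xi,\eta)$ is affine on each simplex of some derived subdivision of $K$.
\end{lemma}
\begin{proof}
Whenever $\xi-\eta$ takes both signs on a simplex, choose the interior point of that simplex to be a zero of $\xi-\eta$. A simplex of the derived subdivision corresponds to a chain $\sigma_0\subset\dots\subset\sigma_k$. The members on which $\xi-\eta$ does not take both signs form an initial segment, and their chosen points lie in the largest of them. At the remaining chosen points $\xi-\eta$ vanishes. So $\xi\leq\eta$ throughout the simplex or $\xi\geq\eta$ throughout it.
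\end{proof}

\begin{proposition}
\label{prop:upper}
If $K$ is an erasable $d$-complex with $m$ simplices of dimension $d$, then $\bs(K)\leq(d-1)m$.
\end{proposition}
\begin{proof}
Take elementary collapses $K=K_0\supset K_1\supset\dots\supset K_m$ with $\dim K_m\leq d-1$. Say that the $i$-th one removes the free $(d-1)$-simplex $\gamma_i$ and the $d$-simplex $\sigma_i=\gamma_i\cup\{v_i\}$. Let $H_i\subset K_i$ consist of the remaining faces of $\sigma_i$. Let $U$ be the vertex set of $K$, with standard basis vectors $e_u\in\R^U$. For $x\in\R^U$, define
\[t_i(x)=\min_{u\in\gamma_i}x_u,\qquad r_i(x)=x+t_i(x)\Bigl(d\,e_{v_i}-\sum_{u\in\gamma_i}e_u\Bigr).\]

Let $x\in|K_{i-1}|$. If $t_i(x)=0$, then $r_i(x)=x\in|K_i|$. If $t_i(x)>0$, then $x$ lies in $\sigma_i$ because $\gamma_i$ is free. In that case $r_i(x)$ is a point of $\sigma_i$ whose coordinate at some vertex of $\gamma_i$ vanishes, so $r_i(x)\in|H_i|$. Furthermore, $x$ is determined by $r_i(x)$ and $t_i(x)$. We thus have an injective PL map
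\[(r_i,t_i):|K_{i-1}|\to(|K_i|\times\{0\})\cup(|H_i|\times[0,1]).\]

By general position, there is a linear transformation $\Lambda:\R^U\to\R^{2d}$ whose restriction $f_m$ to $|K_m|$ is injective. By descending induction and Lemma~\ref{lem:collar}, there are vectors $p_i$ such that $f_{i-1}(x)=f_i(r_i(x))+t_i(x)p_i$ is an injective PL map on $|K_{i-1}|$. Writing $x^{(0)}=x$ and $x^{(i)}=r_i(x^{(i-1)})$, we get
\[f_0(x)=\Lambda(x^{(m)})+\sum_{i=1}^mt_i(x^{(i-1)})\,p_i.\]

Suppose that $x\mapsto x^{(i-1)}$ is affine on each simplex of some subdivision of $K$. The function $t_i(x^{(i-1)})$ is the minimum of $d$ of its coordinates. By Lemma~\ref{lem:min}, it is affine on each simplex after $d-1$ further derived subdivisions, and then so is $x\mapsto x^{(i)}$. It follows that $f_0$ is a linear embedding of a $(d-1)m$-fold derived subdivision of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
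For the first statement, let $n\geq\kappa$ and apply Proposition~\ref{prop:examples} with $N=\lfloor n/\kappa\rfloor$. The resulting collapsible complex $K$ has at most $n$ facets and at most $n^{1/d}$ vertices, and $\rc(K)\geq2^{N/2}$. By (\ref{eq:compare}),
\[\bs(K)\geq\frac{N/2-(d+1)-\log_2n}{\log_2((d+1)!)}.\]
Both lower bounds follow when $c$ is small enough and $n$ is large.

For the second statement, a collapsible $d$-complex with at most $n$ facets is erasable by Lemma~\ref{lem:erasable} and has at most $n$ simplices of dimension $d$. Proposition~\ref{prop:upper} bounds $\bs(K)$, and (\ref{eq:compare}) then bounds $\rc(K)$.
\end{proof}

\section{Relating the bounds to other parameters}
\label{sec:relations}

Because our examples have few vertices, Theorem~\ref{thm:main} also tells us how far along (\ref{eq:sequence}) one must go in terms of the number of vertices.

\begin{corollary}
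Among the collapsible $d$-complexes with at most $v$ vertices, the largest value of $\bs$ is $\Theta(v^d)$ and the largest value of $\rc$ is $2^{\Theta(v^d)}$.
\end{corollary}
\begin{proof}
For the lower bounds, take $n=v^d$ in Theorem~\ref{thm:main}. In a collapse, distinct $d$-simplices are removed together with distinct $(d-1)$-simplices, so there are at most $\binom vd$ simplices of dimension $d$. Hence there are $O(v^d)$ facets, and the second statement of Theorem~\ref{thm:main} applies.
\end{proof}
\noindent The lower bound also survives two common strengthenings of the hypothesis. A complex is \textbf{flag} if every set of pairwise adjacent vertices is a simplex. It is \textbf{non-evasive} if it is a single vertex, or if it has a vertex whose link and deletion are both non-evasive.

\begin{corollary}
For every sufficiently large $n$ there is a non-evasive flag $d$-complex $K$ with at most $n$ facets such that $\bs(K)\geq c'n$ and $\rc(K)\geq2^{c'n}$, where $c'>0$ depends only on $d$.
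\end{corollary}
\begin{proof}
Let $K_0$ be given by the first statement of Theorem~\ref{thm:main}, with at most $\lfloor n/(d+1)!\rfloor$ facets, and let $K=\Sd K_0$. Barycentric subdivisions are flag, and Welker \cite{We} proved that the barycentric subdivision of a collapsible complex is non-evasive. Finally, $\bs(K)\geq\bs(K_0)-1$ and $\rc(K)\geq\rc(K_0)$.
\end{proof}

\begin{remark}
We have determined the orders of growth but not the best constants. Our method also gives no obstruction to the existence of an embedding, so it does not decide whether every contractible $2$-complex has a PL embedding in $\R^4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} K.~A. Adiprasito and B.~Benedetti. Linear embeddings of contractible and collapsible complexes. arXiv:1403.5217, version of August 2020.

\bibitem{FK} M.~Freedman and V.~Krushkal. Geometric complexity of embeddings in $\R^d$. \emph{Geom. Funct. Anal.} 24 (2014). arXiv:1311.2667.

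\bibitem{vK} E.~R. van Kampen. Komplexe in euklidischen R\"aumen. \emph{Abh. Math. Sem. Univ. Hamburg} 9 (1933).

\bibitem{FKT} M.~Freedman, V.~Krushkal and P.~Teichner. Van Kampen's embedding obstruction is incomplete for $2$-complexes in $\R^4$. \emph{Math. Res. Lett.} 1 (1994).

\bibitem{BS} U.~Brehm and K.~S. Sarkaria. Linear vs. piecewise-linear embeddability of simplicial complexes. Preprint, Max-Planck-Institut f\"ur Mathematik, Bonn, 1992.

\bibitem{CG} J.~H. Conway and C.~McA. Gordon. Knots and links in spatial graphs. \emph{J. Graph Theory} 7 (1983).

\bibitem{Sa} H.~Sachs. On a spatial analogue of Kuratowski's theorem on planar graphs: an open problem. In \emph{Graph Theory}, Lecture Notes in Math. 1018, Springer, 1983.

\bibitem{LS} L.~Lov\'asz and A.~Schrijver. A Borsuk theorem for antipodal links and a spectral characterization of linklessly embeddable graphs. \emph{Proc. Amer. Math. Soc.} 126 (1998).

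\bibitem{Ta} K.~Taniyama. Higher dimensional links in a simplicial complex embedded in a sphere. \emph{Pacific J. Math.} 194 (2000).

\bibitem{Ne} A.~Newman. Small simplicial complexes with prescribed torsion in homology. \emph{Discrete Comput. Geom.} 62 (2019).

\bibitem{CS} F.~Criado and F.~Santos. The maximum diameter of pure simplicial complexes and pseudo-manifolds. \emph{Discrete Comput. Geom.} 58 (2017).

\bibitem{ALLM} L.~Aronshtam, N.~Linial, T.~{\L}uczak and R.~Meshulam. Collapsibility and vanishing of top homology in random simplicial complexes. \emph{Discrete Comput. Geom.} 49 (2013).

\bibitem{Ze} E.~C. Zeeman. \emph{Seminar on Combinatorial Topology}. Institut des Hautes \'Etudes Scientifiques, 1963.

\bibitem{We} V.~Welker. Constructions preserving evasiveness and collapsibility. \emph{Discrete Math.} 207 (1999).

\end{thebibliography}

\end{document}
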